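\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\widetilde{K}}

\renewcommand{\arraystretch}{1.2}

\title{Whitehead squares in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{55P35, 55Q15, 55S25}

\keywords{homotopy commutativity, Hermitian symmetric space, Whitehead product, K-theory}

\begin{document}

\begin{abstract}
  Kishimoto, Takeda and Tong proved that $\C P^3$ is the only irreducible compact Hermitian symmetric space with a homotopy commutative loop space. We give a simpler proof. Apart from the classical case of projective spaces, it rests on an inequality between the degrees of two Weyl groups and on a parity argument for the exterior square in K-theory.
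\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

Homotopy commutativity is a strong restriction on an H-space. By Hubbuck's theorem \cite{H}, the only connected finite H-spaces having this property are tori, up to homotopy equivalence. Loop spaces of finite complexes are usually infinite, and one would like to know how rare the property is among them.

Ganea \cite{G} showed that $\C P^3$ is the only complex projective space whose loop space is homotopy commutative. Kishimoto, Takeda and Tong \cite{KTT} extended this to Hermitian symmetric spaces, and their theorem is an input to the later extension to all symmetric spaces by Kishimoto, Minowa, Miyauchi and Tong \cite{KMMT}. The purpose of this paper is to simplify the proof of the theorem of \cite{KTT}. Hermitian symmetric spaces are understood to be of compact type, so the irreducible ones are the following.

\begin{center}
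  \begin{tabular}{l|ll}
    \hline
    AIII&$G_{m,n}=U(m+n)/U(m)\times U(n)$&$(1\le m\le n)$\\
    BDI&$Q_n=SO(n+2)/SO(2)\times SO(n)$&$(n\ge 3)$\\
    CI&$Sp(n)/U(n)$&$(n\ge 3)$\\
    DIII&$SO(2n)/U(n)$&$(n\ge 4)$\\
    EIII&$E_6/Spin(10)\cdot T^1$&\\
    EVII&$E_7/E_6\cdot T^1$&\\\hline
  \end{tabular}
\end{center}

\begin{theorem}[Kishimoto, Takeda and Tong]
  \label{main}
  If $X$ is an irreducible Hermitian symmetric space other than $\C P^3$, then $\Omega X$ is not homotopy commutative.
\end{theorem}

In each case we find a map $\alpha\colon Y\to X$ from a suspension whose Whitehead square $[\alpha,\alpha]$ is non-trivial. This suffices because $[\alpha,\alpha]$ is adjoint to a commutator in $\Omega X$. Recall from \cite{Ar} that $[\alpha,\alpha]=0$ if and only if there is a map
\begin{equation}
  \label{mu}
  \mu\colon Y\times Y\to X\quad\text{with}\quad\mu\vert_{Y\times *}=\mu\vert_{*\times Y}=\alpha.
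\end{equation}

For CI, DIII and EVII, we exclude $\mu$ by comparing the degrees of two Weyl groups (Section \ref{rational}). This replaces the computations of minimal models in \cite{KTT}, and needs no explicit invariant polynomial. For AIII with $m\ge 2$, BDI and EIII, we exclude $\mu$ by a single argument at the prime 2, which applies the exterior square to a ring generator of the highest degree (Section \ref{K-theory}). This replaces the mod $p$ Wu formula, Bertrand's postulate and Ramanujan primes, \={O}shima's theorem on Whitehead products in Stiefel manifolds, Conlon's work on EIII, and the Steenrod squares of BDI and EIII, all of which are used in \cite{KTT}. The projective spaces, for which \cite{KTT} refers to Ganea, are covered by Adams' Hopf invariant one theorem.

Several ideas come from earlier work. The division of the six types into these two groups is that of \cite{KTT}, as is the use of a circle bundle and a Moore space in Proposition \ref{BDI-EIII}. Obstructing $\mu$ by the cross term of an operation is the method of \cite[Lemma 3.1]{KTT}, where it is carried out for Steenrod operations and attributed to Kono and \={O}shima. Whitehead squares of maps from suspended projective and quasi-projective spaces are used in \cite{KMMT} for real and quaternionic Grassmannians. Our use of the Adams operation $\psi^2$ is in the spirit of Adams and Atiyah \cite{AA} and Hubbuck \cite{H}.


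\section{Rational cohomology}\label{rational}

This section deals with the types CI, DIII and EVII. We use two results of Borel \cite{B}. First, for a compact connected Lie group $G$, the ring $H^*(BG;\Q)$ is polynomial on generators of degrees $2d_1,\ldots,2d_r$, where $d_1,\ldots,d_r$ are the degrees of the basic invariants of the Weyl group. Hence $BG$ is rationally the product of the spaces $K(\Q,2d_i)$. We call $d_1,\ldots,d_r$ the \emph{degrees} of $G$. Second, let $H$ be a closed connected subgroup of maximal rank. Then the fibration $G/H\xrightarrow{j}BH\to BG$ identifies $H^*(G/H;\Q)$ with the quotient of $H^*(BH;\Q)$ by the ideal generated by the images of the generators of $H^*(BG;\Q)$.

\begin{lemma}
  \label{degree}
  Let $G$ and $H$ be as above. Suppose that $H$ has a degree $e$ such that $d\ne e$ and $d<3e$ for every degree $d$ of $G$. Then $[\alpha,\alpha]\ne 0$ for some $\alpha\in\pi_{2e}(G/H)$.
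\end{lemma}

\begin{proof}
  A polynomial generator $x\in H^{2e}(BH;\Q)$ is non-zero on some element of $\pi_{2e}(BH)$. Since $\pi_{2e}(BG)\otimes\Q=0$, a non-zero multiple of this element lifts to a map $\alpha\colon S^{2e}\to G/H$. Thus $u=\alpha^*j^*(x)\ne 0$.

  Assume that $\mu$ exists as in \eqref{mu}, and let $s=u\times 1+1\times u$, so that $s^2=2u\times u\ne 0$. Since $\mu$ restricts to the same map on both axes, the image of
  \[
    \mu^*j^*\colon H^*(BH;\Q)\to H^*(S^{2e}\times S^{2e};\Q)
  \]
  is the subring $\Q[s]/(s^3)$, and $x$ is mapped to $s$. As $H^*(BH;\Q)$ is polynomial, $\mu^*j^*$ lifts to a surjection of graded algebras $f\colon H^*(BH;\Q)\to\Q[s]$. The generators of $H^*(BG;\Q)$ are killed by $\mu^*j^*$, and their degrees are less than $6e=|s^3|$, so they are killed by $f$ too. Therefore $f$ induces a surjection $H^*(G/H;\Q)\to\Q[s]$. This is impossible because $H^*(G/H;\Q)$ is finite dimensional.
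\end{proof}

\begin{proposition}
  \label{CI-DIII-EVII}
  Every space of type CI, DIII or EVII has a non-trivial Whitehead square.
\end{proposition}

\begin{proof}
  Since $SO(2n+2)/U(n+1)\cong SO(2n+1)/U(n)$, the spaces of type CI and DIII are $G/U(n)$ with $G=Sp(n)$ or $SO(2n+1)$ and $n\ge 3$. The degrees are as follows \cite[Section 3.7]{Hu}.
  \begin{center}
    \begin{tabular}{ll|ll}
      \hline
      $G$&degrees&$H$&degrees\\\hline
      $Sp(n)$, $SO(2n+1)$&$2,4,\ldots,2n$&$U(n)$&$1,2,\ldots,n$\\
      $E_7$&$2,6,8,10,12,14,18$&$E_6\cdot T^1$&$1,2,5,6,8,9,12$\\\hline
    \end{tabular}
  \end{center}
  Let $e$ be the largest odd degree of $H$. Then $e\ge 3$, and every degree of $G$ is even and at most $2e+2<3e$. So Lemma \ref{degree} applies.
\end{proof}


\section{K-theory operation}\label{K-theory}

This section deals with the types AIII, BDI and EIII. We use complex K-theory \cite{At}, in which the exterior square $\lambda^2$ satisfies
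\begin{align}
  \label{sum}
  \lambda^2(a+b)&=\lambda^2(a)+ab+\lambda^2(b),\\
  \label{product}
  \lambda^2(ab)&=a^2\lambda^2(b)+b^2\lambda^2(a)-2\lambda^2(a)\lambda^2(b).
\end{align}
For a connected finite complex $X$, we write $I=\K(X)$.

\begin{lemma}
  \label{parity}
  Let $Y$ be the suspension of a finite complex, and suppose $K^1(Y)=0$. Let $\alpha\colon Y\to X$ satisfy $[\alpha,\alpha]=0$. If $\xi\in I$ and $\lambda^2(\xi)\in 2I+I^2$, then $\alpha^*(\xi)\in 2\K(Y)$.
\end{lemma}

\begin{proof}
  Let $M=\K(Y)$ and write $\bar a=\alpha^*(a)$. Since $Y$ is a suspension, all products in $M$ vanish. Since $K^1(Y)=0$, the Tor term in the K\"unneth theorem \cite[Section 2.7]{At} contributes only to $K^1(Y\times Y)$, so $K(Y\times Y)=K(Y)\otimes K(Y)$. Thus for $\mu$ as in \eqref{mu}, there is an additive map $z\colon I\to M\otimes M$ such that
  \[
    \mu^*(a)=\bar a\otimes 1+1\otimes\bar a+z(a).
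  \]
  As $\mu^*$ preserves products and $\lambda^2$, the equations $M^2=0$ and \eqref{sum} give
  \begin{equation}
    \label{cross}
    z(ab)=\bar a\otimes\bar b+\bar b\otimes\bar a\quad\text{and}\quad z(\lambda^2(\xi))=\bar\xi\otimes\bar\xi+\lambda^2(z(\xi)).
  \end{equation}
  On $M\otimes M$, the operation $\lambda^2$ is additive by \eqref{sum}, and it sends $v\otimes w$ to $-2\lambda^2(v)\otimes\lambda^2(w)$ by \eqref{product}. Hence $\lambda^2(z(\xi))\in 2(M\otimes M)$.

  Now take any homomorphism $\phi\colon M\to\Z/2$, and let $D=(\phi\otimes\phi)\circ z\colon I\to\Z/2$. By \eqref{cross}, $D$ vanishes on $2I+I^2$, and $D(\lambda^2(\xi))=\phi(\bar\xi)^2$. So $\phi(\bar\xi)=0$ for every $\phi$, which means $\bar\xi\in 2M$.
\end{proof}

The condition on $\lambda^2(\xi)$ holds automatically for a generator of the highest degree, provided that this degree is at least 4. This gives a criterion in ordinary cohomology.

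\begin{lemma}
  \label{criterion}
  Let $m\ge 2$, and let $X$ be a connected finite complex with only even dimensional cells such that the ring $H^*(X;\Z)$ is generated in degrees $\le 2m$. Let $Y$ be either $\Sigma^2\C P^{m-1}$ or the Moore space $S^{2m-1}\cup_2e^{2m}$. If $\alpha\colon Y\to X$ is non-zero on $H^{2m}(-;\Z/2)$, then $[\alpha,\alpha]\ne 0$.
\end{lemma}

\begin{proof}
  Let $F_k\subset K(X)$ be the kernel of the restriction to the skeleton $X^{2k-2}$. Recall from \cite[Section 2]{AH} that this filtration is multiplicative and that its associated graded ring is $H^*(X;\Z)$, through
  \[
    F_k/F_{k+1}\cong\K(X^{2k}/X^{2k-2})\cong H^{2k}(X;\Z).
  \]
  By the assumption on generators, $F_k\subset I^2+F_{k+1}$ for all $k>m$. Since $F_k=0$ for large $k$, we get $F_{m+1}\subset I^2$. The Adams operation $\psi^2(a)=a^2-2\lambda^2(a)$ is multiplication by $2^m$ on $\K(S^{2m})$, hence on $F_m/F_{m+1}$. So for any $\xi\in F_m$,
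  \[
    2(\lambda^2(\xi)+2^{m-1}\xi)=\xi^2-(\psi^2(\xi)-2^m\xi)\in F_{m+1}.
  \]
  Since $K(X)/F_{m+1}$ is torsion free and $m\ge 2$, it follows that
  \[
    \lambda^2(\xi)\in-2^{m-1}\xi+F_{m+1}\subset 2I+I^2.
  \]

  Both choices of $Y$ are suspensions with $K^1(Y)=0$. By Lemma \ref{parity}, it remains to find $\xi\in F_m$ with $\alpha^*(\xi)\notin 2\K(Y)$. Let $\beta\in\K(Y)$ be the pullback of a generator of $\K(S^{2m})$ by the pinch map onto the top cell. It generates a direct summand, which is $\Z$ for $\Sigma^2\C P^{m-1}$ and $\Z/2$ for the Moore space. We may assume $\alpha$ is cellular. By hypothesis, some integral cellular cocycle $x$ of $X$ takes an odd value $k$ on the image of the top cell of $Y$. If $\xi\in F_m$ represents $x$, then $\alpha^*(\xi)=\pm k\beta\notin 2\K(Y)$.
\end{proof}

Hermitian symmetric spaces are simply-connected and are built from the even dimensional Schubert cells. So in order to apply Lemma \ref{criterion}, we only have to detect a cohomology generator of the highest degree.

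\begin{proposition}
  \label{AIII}
  For $2\le m\le n$, the Grassmannian $G_{m,n}$ has a non-trivial Whitehead square.
\end{proposition}

\begin{proof}
  The ring $H^*(G_{m,n};\Z)$ is generated by the Chern classes $c_1,\ldots,c_m$ of the tautological $m$-plane bundle. Let $L_1$ and $L_2$ be the Hopf line bundles over $S^2$ and $\C P^{m-1}$, with first Chern classes $u$ and $v$. Consider the Bott map $S^2\wedge\C P^{m-1}\to BU$, which classifies $(L_1-1)(L_2-1)$. Since $u^2=0$, its total Chern class is
  \[
    \frac{1+u+v}{(1+u)(1+v)}=1-\frac{uv}{1+v},
  \]
  so it pulls $c_m$ back to the generator $\pm uv^{m-1}$. The homotopy fibers $U(m+n)/U(n)$ and $U/U(m)$ of the maps $G_{m,n}\to BU(m)\to BU$ are $2m$-connected. Hence the Bott map lifts to $\alpha\colon\Sigma^2\C P^{m-1}\to G_{m,n}$, and $[\alpha,\alpha]\ne 0$ by Lemma \ref{criterion}.
\end{proof}

\begin{proposition}
  \label{BDI-EIII}
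  Every space $X$ of type BDI or EIII has a non-trivial Whitehead square.
\end{proposition}

\begin{proof}
  The cohomology rings are listed in \cite[Section 0]{I}, that of EIII being due to Toda and Watanabe \cite{TW}:
  \begin{align*}
    H^*(Q_{2m-1};\Z)&=\Z[t,w]/(t^m-2w,\,w^2),\\
    H^*(Q_{2m};\Z)&=\Z[t,w]/(t^{m+1}-2tw,\,w^2-\delta_mt^mw),\\
    H^*(\mathrm{EIII};\Z)&=\Z[t,w]/(t^9-3tw^2,\,w^3+15t^4w^2-9t^8w).
  \end{align*}
  Here $|t|=2$, $|w|=2m\ge 4$ and $\delta_m\in\{0,1\}$, with $m=4$ for EIII. We only use that $t$ and $w$ generate, that there is no relation below degree $2m$, and that $w$ is not a multiple of $t$ modulo 2.

  Let $q\colon E\to X$ be the circle bundle with Euler class $t$, that is, the homotopy fiber of $t\colon X\to\C P^\infty$. The latter map is a homology isomorphism in degrees $<2m$, so $E$ is $(2m-2)$-connected. We may therefore replace $E$ by a CW complex whose $(2m-2)$-skeleton is a point. By the Gysin sequence, $q^*(w)$ is non-zero in $H^{2m}(E;\Z/2)$, so it is non-zero on some cellular mod 2 cycle. Such a cycle is represented by
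  \[
    c\in\pi_{2m}(E^{2m},E^{2m-1})\quad\text{with}\quad\partial c=2b,\quad b\in\pi_{2m-1}(E^{2m-1}),
  \]
  since these homotopy groups are the cellular chain groups by the Hurewicz theorem. Mapping the bottom cell by $b$ and the top cell by $c$, we obtain $g\colon S^{2m-1}\cup_2e^{2m}\to E$ with $g^*q^*(w)\ne 0$ modulo 2. Thus Lemma \ref{criterion} applies to $\alpha=q\circ g$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Propositions \ref{CI-DIII-EVII}, \ref{AIII} and \ref{BDI-EIII}, only Ganea's case $G_{1,n}=\C P^n$ with $n\ne 3$ is left. Adams \cite{A} proved that the Whitehead square of the identity map of $S^k$ is non-trivial for $k\ne 1,3,7$. This settles $\C P^1=S^2$. It also settles $n\ne 1,3$, because the projection $S^{2n+1}\to\C P^n$ is injective on homotopy groups.
\end{proof}


\begin{thebibliography}{99}

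\bibitem{A} J.F. Adams, On the non-existence of elements of Hopf invariant one, Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem{AA} J.F. Adams and M.F. Atiyah, $K$-theory and the Hopf invariant, Quart. J. Math. Oxford Ser. (2) \textbf{17} (1966), 31--38.

\bibitem{Ar} M. Arkowitz, The generalized Whitehead product, Pacific J. Math. \textbf{12} (1962), 7--23.

\bibitem{At} M.F. Atiyah, $K$-theory, W.A. Benjamin, New York, 1967.

\bibitem{AH} M.F. Atiyah and F. Hirzebruch, Vector bundles and homogeneous spaces, Proc. Sympos. Pure Math. \textbf{3}, Amer. Math. Soc., 1961, 7--38.

\bibitem{B} A. Borel, Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, Ann. of Math. (2) \textbf{57} (1953), 115--207.

\bibitem{G} T. Ganea, On the loop spaces of projective spaces, J. Math. Mech. \textbf{16} (1967), 853--858.

\bibitem{H} J.R. Hubbuck, On homotopy commutative H-spaces, Topology \textbf{8} (1969), 119--126.

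\bibitem{Hu} J.E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

\bibitem{I} K. Ishitoya, Squaring operations in the Hermitian symmetric spaces, J. Math. Kyoto Univ. \textbf{32} (1992), 235--244.

\bibitem{KMMT} D. Kishimoto, Y. Minowa, T. Miyauchi, and Y. Tong, Homotopy commutativity in symmetric spaces, arXiv:2309.12661.

\bibitem{KTT} D. Kishimoto, M. Takeda, and Y. Tong, Homotopy commutativity in Hermitian symmetric spaces, Glasg. Math. J. \textbf{64} (2022), 746--752; arXiv:2201.12948.

\bibitem{TW} H. Toda and T. Watanabe, The integral cohomology ring of $F_4/T$ and $E_6/T$, J. Math. Kyoto Univ. \textbf{14} (1974), 257--286.

\end{thebibliography}

\end{document}
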